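# A semiparametric spatial model with unknown weights and rough heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when spatial interaction can be separated from spatial heterogeneity in a single cross-section. Our spatial autoregression has an unknown weight matrix, varying coefficients that need only be continuous, and an unobserved effect for every unit. For sub-Gaussian errors of unknown law, the answer depends on whether they are normal. If they are not, and the unit effects lie below a fixed level, we estimate the weight matrix at the rate that would be optimal were the coefficients, the unit effects and the error law all known. This minimax rate is determined for every star-shaped class of sparse stable matrices. In particular, the autoregressive parameter is estimable at the root-$n$ rate although the regression function cannot be estimated consistently. Under bounded heterogeneity of any size and any form, the parameter can still be confined to a list of bounded length, at a polynomial rate. For normal errors, neither an estimator nor a list converges faster than $1/\log n$.

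## 1. Introduction

Neighbouring houses have similar prices. This may be because the prices influence each other, or because the houses share their surroundings. With the Boston data in mind, Sun, Yan, Zhang and Lu [22] combined the two explanations in the model

$$y_i=\alpha\sum_{j\ne i}w_{ij}y_j+X_i^{\mathrm T}\boldsymbol\beta(s_i)+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$

where $s_i$ is a location, $X_i$ is a vector of covariates and $W=(w_{ij})$ is given. Their root-$n$ limit theorem for $\alpha$ requires $\boldsymbol\beta(\cdot)$ to have Lipschitz second derivatives, and the bandwidth to lie between $n^{-1/4}\log n$ and $n^{-1/6}$.

Two difficulties remain. First, the weights have to be supplied. It is suggested in [22] that sparse weights could be estimated by penalization, and this is left open. Second, the analysis relies on smoothness to tell the two explanations apart, so a rough coefficient or an omitted local variable may be read as interaction. This is the problem of correlated effects (Manski [17]), a central objection to spatial autoregressions (Gibbons and Overman [8]). We therefore study

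$$y_i=\sum_{j\ne i}B_{ij}y_j+m_i+\varepsilon_i,\qquad m_i=X_i^{\mathrm T}\boldsymbol\beta(s_i)+u_i,\tag{1.2}$$

or $Y=BY+\mathbf m+\boldsymbol\varepsilon$. The matrix $B$ is unknown, and the $\varepsilon_i$ are i.i.d. with an unknown sub-Gaussian law. The $u_i$ are unobserved and may be related in any way to each other, to the covariates and to $B$. Everything but $\boldsymbol\varepsilon$ is treated as fixed. Random quantities independent of $\boldsymbol\varepsilon$ are covered by conditioning.

Model (1.2) has a nuisance parameter for every observation. We show that, for non-normal errors, these parameters cost nothing in rate, provided some smoother approximates $\mathbf m$ to within a small constant. *This constant does not shrink with $n$.* The minimax squared error for $B$ is then of the order of an effective number of parameters of the class of candidate matrices. It follows that sparsity of the links is not enough to estimate the weights from one cross-section, while a sparse pattern shared by the units is. With no smoother at all, $\alpha$ is still determined up to finitely many values. Both conclusions about $\alpha$ fail for normal errors.

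The theory for known weights uses a parametric or smooth mean (Lee [14]; Su and Jin [21]; Malikov and Sun [16]). Unknown weights have been estimated through distances or other specified structures (Pinkse, Slade and Brett [19]; Gupta and Robinson [9]; Merk and Otto [18]), and from panels (Lam and Souza [12]; de Paula, Rasul and Souza [7]). Two results are closest to ours. Dagan et al. [6] bound the error of estimating an Ising interaction matrix from one sample by a global metric entropy, in a model without heterogeneity. Jin, Mackey and Syrgkanis [11], following Mackey, Syrgkanis and Zadik [15], treat the partially linear model with independent data. They show that non-normal treatment noise reduces the effect of a nuisance error $\tau$ to a higher power of $\tau$, and that normal noise is a barrier. Here the data are simultaneously dependent, the target may be of high dimension, and the risk bound has no term in $\tau$.

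Identification through non-normality comes from independent component analysis (Comon [5]). Moments that are free of all fixed effects are the subject of functional differencing (Bonhomme [2]; Bonhomme, Jochmans and Weidner [3]). It is known that a zero of a characteristic function gives a function with mean zero under every shift; see, for example, Xiao et al. [24]. We claim no priority for this device or for its expression as a contour integral. Estimation by pairwise tests is due to Le Cam [13] and Birgé [1], and our use of star-shaped classes follows Prasadan and Neykov [20]. The main new step is a test between any two weight matrices whose error is exponentially small, uniformly over the heterogeneity and the error law.

Section 2 describes the estimation procedure for known weights, and Section 3 deals with unknown weights. The theorems are stated in Section 4 and illustrated in Section 5. Conditions and proofs are in the Appendix.

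For a matrix $H$, $\|H\|$ is the Frobenius norm, $\|H\|_{\rm rc}$ is the largest absolute row or column sum, and $H^\circ$ is $H$ with its diagonal set to zero. We put

$$\rho_j(H)=\sum_l(|H_{jl}|+|H_{lj}|),\qquad [H]^2=\sum_j\rho_j(H)^2 .$$

The conditions involve two fixed numbers $0<b<1$ and $K\ge3$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on these.

## 2. Estimation procedure

Let $M(z)=Ee^{z\varepsilon_1}$, $z\in\mathbb C$. For sub-Gaussian errors, $M$ is entire of order at most two. If it has no zero, Hadamard's factorization theorem makes it the exponential of a quadratic, and the errors are normal. In every other case $M$ has a zero, which we take to lie in $|z|\le K$.

Let $\Gamma$ be a circle about the origin, of radius between $K$ and $2K$, that passes through no zero. All but finitely many radii qualify. Let $N_\Gamma\ge1$ be the number of zeros inside, counted with multiplicity, and define the real function

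$$\phi(x)=\frac1{2\pi\mathrm iN_\Gamma}\oint_\Gamma\frac{e^{zx}}{M(z)}\,dz .$$

By Cauchy's theorem and the argument principle,

$$E\phi(\varepsilon_1+\mu)=0\ \text{ for every real }\mu,\qquad E\{\varepsilon_1\phi(\varepsilon_1)\}=1.\tag{2.1}$$

Thus $\phi$ of a residual is correlated with that unit's own error, but its mean is unaffected by any mistake in the fitted value. It can serve as an instrument.

Let $S$ be a smoothing matrix, such as the hat matrix of a local regression on the $X_i$. The choice $S=0$ is allowed. For a trial matrix $B_0$, put $U=(I-B_0)Y$ and

$$V_{ij}=U_i-\sum_{l\ne j}S_{il}U_l,\qquad V_j=V_{jj}.\tag{2.2}$$

If $B_0=B$ and $i\ne j$, neither $V_j-\varepsilon_j$ nor $V_{ij}$ involves $\varepsilon_j$. Hence $E\{V_{ij}\phi(V_j)\}=0$ for every $\mathbf m$.

Suppose that $B=\alpha W$, and let $G(a)=W(I-aW)^{-1}$. With the residuals (2.2) for $B_0=aW$, set

$$\hat M_a(z)=\frac1n\sum_je^{zV_j},\qquad \hat H_a(z)=\frac1n\sum_{i\ne j}G_{ij}(a)V_{ij}e^{zV_j}.$$

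Let $\hat\alpha W$ be the estimator of Section 3 for the single class $\{aW:|a|\le b\}$. We refine it by one step,

$$\tilde\alpha=a+\frac{n}{\|G^\circ(a)\|^2}\cdot\frac{\oint_\Gamma\hat H_a/\hat M_a\,dz}{\oint_\Gamma\hat M_a'/\hat M_a\,dz}\qquad\text{at }a=\hat\alpha,\tag{2.3}$$

and put $\tilde\alpha=\hat\alpha$ if this is undefined.

## 3. Identification of the weights

### 3.1. Criterion for identification

We first decide between two distinct matrices $B_0$ and $B_1$. The rule uses tuning constants $c_0,\eta,\eta',\gamma_\eta$ and $L$, which are chosen in the Appendix as functions of $(b,K)$. Define

$$\Delta=(B_1-B_0)(I-B_1)^{-1},\qquad r_i(H)=\rho_i(H)+\sum_l|S_{il}|\rho_l(H),\qquad r_{ij}=r_i+r_j,$$

$$\mathcal E=\{(i,j):i\ne j,\ |\Delta_{ij}|>c_0\,r_{ij}(\Delta)\}.$$

The residuals (2.2) are computed under $B_0$. There are two cases, and which applies does not depend on $Y$.

*Small differences.* Suppose that $J=\{(i,j)\in\mathcal E:|\Delta_{ij}|\le\eta\}$ carries at least half of $\sum_{\mathcal E}\Delta_{ij}^2$. For the pair $(i,j)$, let a bar denote truncation at $\pm L\{1+\log(1/|\Delta_{ij}|)\}^{1/2}$. Put $\Omega=\sum_J|\Delta_{ij}|$, $q=\Omega^{-1}\sum_J\Delta_{ij}^2$ and

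$$\hat M(z)=\frac1\Omega\sum_J|\Delta_{ij}|e^{z\bar V_j},\qquad \hat H(z)=\frac1\Omega\sum_J\Delta_{ij}\bar V_{ij}e^{z\bar V_j}.$$

Among circles about the origin with radius in $[K,2K]$, let $\hat\Gamma$ maximize the minimum of $|\hat M|$. We select $B_1$ if

$$T=\frac1{2\pi\mathrm i}\oint_{\hat\Gamma}\frac{\hat H(z)}{\hat M(z)}\,dz>\frac q2,\tag{3.1}$$

and $B_0$ otherwise. The number $T$ is real by conjugate symmetry.

*Large differences.* Otherwise, plot the points $(1+\Delta_{jj},\Delta_{ij})$ for the pairs in $\mathcal E$ with $|\Delta_{ij}|>\eta$, and divide the plane into squares of side $\eta'$. Let $J$ consist of the pairs in a most populated square, and let $(\lambda,\theta)$ be one of their points. With truncation at $\pm L$, put

$$\hat\Phi(v_1,v_2)=\frac1{|J|}\sum_J\exp(v_1\bar V_j+v_2\bar V_{ij}).$$

We select $B_1$ if

$$\min_{|z|\le K}\ \max_{0\le w\le1}\Big|\hat\Phi\Big(\frac{z-\theta w}\lambda,w\Big)\Big|\le\frac{\gamma_\eta}2,\tag{3.2}$$

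and $B_0$ otherwise. The rule looks for the line of zeros that a zero of $M$ produces under $B_1$.

### 3.2. Selection algorithm

A class $\mathcal C$ of matrices is *star-shaped* if it contains the segments joining one of its members to all the others. Convex classes and the usual sparse classes are examples. Let $N(\mathcal C,t)$ be the largest size of a subset of $\mathcal C$ whose pairwise distances all lie in $[t,4t]$. The effective number of parameters of $\mathcal C$ is

$$\mathcal K(\mathcal C)=\sup\{t^2:\ t>0,\ \log N(\mathcal C,t)\ge t^2\},\qquad\sup\emptyset=0.$$

Let $\mathcal B$ be the set of admissible matrices in condition (4). Take finitely many star-shaped classes $\mathcal B_\nu\subset\mathcal B$ and numbers $\Lambda_\nu\ge0$ with $\sum_\nu e^{-\Lambda_\nu}\le1$. Put $t_\nu^2=\mathcal K(\mathcal B_\nu)+1$.

1. Choose a maximal set $\mathcal N_\nu\subset\mathcal B_\nu$ with pairwise distances greater than $2t_\nu$. Its members are candidates, with penalty $L_1^2(t_\nu^2+\Lambda_\nu)$, where $L_1$ is a further tuning constant.
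2. Compare every two candidates, taken in a fixed order. If their squared distance is at least as large as both penalties, the winner is decided as in Section 3.1. Otherwise the smaller penalty wins, with ties broken by the order.
3. Score each candidate by its largest distance to a candidate that beats it, or by zero if there is none. Let $\hat B$ have the smallest score.

For $\{aW:|a|\le b\}$ there are $O(\sqrt n)$ candidates. For large classes the number can be exponential.

## 4. Asymptotic properties

Conditions (1)–(5) are listed in the Appendix. The number $\tau$ in condition (3) bounds the entries of $S$ and of $\mathbf m-S\mathbf m$. Apart from the limit law in Theorem 3, the results hold for every $n$.

**Theorem 1.** *There are tuning constants and a number $\tau_0>0$, depending only on $(b,K)$, such that the following holds under conditions (1)–(4) with $\tau\le\tau_0$. Let*

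$$\mathcal R=\min_\nu\Big\{\inf_{B'\in\mathcal B_\nu}\|B-B'\|^2+\mathcal K(\mathcal B_\nu)+\Lambda_\nu+1\Big\}.$$

*Then $P\{\|\hat B-B\|^2>C(\mathcal R+x)\}\le Ce^{-x}$ for all $x\ge0$. In particular, $E\|\hat B-B\|^2\le C\mathcal R$.*

The bound contains nothing for the $n$ unknown values $m_i$ or for the unknown error law. The next theorem shows that knowing them would not improve the minimax rate.

**Theorem 2.** *Let $\mathcal B$ be star-shaped and satisfy condition (4).*

*(i) Some estimator has risk at most $C\mathcal K(\mathcal B)$ for every $B\in\mathcal B$, every $\mathbf m$ and every error law satisfying conditions (1)–(3) with $\tau\le\tau_0$.*

*(ii) Fix any $\mathbf m$ satisfying condition (2), and any positive error density $f$ with mean zero, variance at most $K^2$ and $|(\log f)''|\le K$. Every estimator $\check B$, even one that uses $\mathbf m$ and $f$, satisfies*

$$\sup_{B\in\mathcal B}E\|\check B-B\|^2\ge c\,\mathcal K(\mathcal B).$$

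The equal mixture of $N(-1,1)$ and $N(1,1)$ has $M(z)=e^{z^2/2}\cosh z$ and meets the assumptions of both parts. So the minimax risk is of exact order $\mathcal K(\mathcal B)$, with no logarithmic gap.

We next consider known weights.

**Theorem 3.** *Under conditions (1)–(3) and (5) with $\tau\le\tau_0$,*

$$E(\hat\alpha-\alpha)^2\le C/n.$$

*Suppose further that the error law is fixed, with variance $\sigma^2$, that $\Gamma$ is fixed, and that $\tau\to0$. If $\pi_1=\lim n^{-1}\|G^\circ(\alpha)\|^2$ and $\pi_2=\lim n^{-1}\operatorname{tr}\{G^\circ(\alpha)^2\}$ exist, then $\pi_1>0$ and*

$$\sqrt n(\tilde\alpha-\alpha)\xrightarrow{D}N\big(0,\ \pi_1^{-1}\sigma^2E\phi^2(\varepsilon_1)+\pi_1^{-2}\pi_2\big).$$

The first assertion allows arbitrary unit effects of a fixed small size. In the second, $\tau$ may tend to zero arbitrarily slowly. For model (1.1), continuity of $\boldsymbol\beta(\cdot)$ is therefore enough, and no undersmoothing is needed; see Remark 2.

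We now drop condition (3), so that $\mathbf m$ is an arbitrary bounded vector.

**Theorem 4.** *Under conditions (1), (2) and (5), there are an integer $\ell$, depending only on $(b,K)$, and estimators $\hat\alpha_1,\dots,\hat\alpha_\ell$ such that*

$$P\Big(\min_{p\le\ell}|\hat\alpha_p-\alpha|>2n^{-c}\Big)\le Cn^{-1/2}.$$

So even heterogeneity that is larger than the errors, and designed to look like interaction, can imitate only finitely many values of $\alpha$. The last theorem shows that non-normality is needed in Theorems 1, 3 and 4, and that the list in Theorem 4 cannot be replaced by a point.

**Theorem 5.** *Let $W$ satisfy condition (5).*

*(i) Let $\varepsilon_i\sim N(0,1)$ and $0<\tau\le1$. For any estimators $\check\alpha_1,\dots,\check\alpha_\ell$, there are $\alpha\in[0,b]$ and $\mathbf m$ with $\|\mathbf m\|_\infty\le\tau$ such that*

$$P\Big(\min_{p\le\ell}|\check\alpha_p-\alpha|>\frac{c\,\tau^2}{\ell\log4n}\Big)\ge\frac12.$$

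*(ii) Let $|\varepsilon_i|\le K_0$ and $\alpha_1,\dots,\alpha_\ell\in[-b,b]$. There are random vectors $\mathbf m_1,\dots,\mathbf m_\ell$, independent of the errors and with $\|\mathbf m_p\|_\infty\le2(\ell-1)K_0/(1-b)$, such that all the pairs $(\alpha_p,\mathbf m_p)$ give $Y$ the same law.*

The vectors in (i) satisfy condition (3) with $S=0$. Hence, among nondegenerate sub-Gaussian laws, *root-$n$ estimation under arbitrary heterogeneity of some fixed size is possible if and only if the law is not normal.*

## 5. Examples

In these examples $k$ is fixed and constants may depend on it. All matrices have zero diagonal and $\|B\|_{\rm rc}\le b$. The upper bounds assume conditions (1)–(3) with $\tau\le\tau_0$. We use the volume bound $N(\mathcal C,t)\le9^k$ for a subset of a $k$-dimensional space.

**Example 1 (sparsity alone).** Let $\mathcal B$ consist of the matrices with at most $s$ nonzero entries, $8\le s<n$, and at most $k$ in each row and column. By the Varshamov–Gilbert bound [23], there are at least $2^{s/8}$ binary words of length $s$ at mutual Hamming distance at least $s/8$. Place $b/2$ times such a word on the links $(i,i+1)$, $i\le s$. This shows $\mathcal K(\mathcal B)\ge b^2s/32$.

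The estimator $\check B=0$ has loss at most $s$. By Theorem 2(ii), no method improves on it in the worst case by more than a constant factor, even with normal errors and known $\mathbf m$. The sparsity envisaged in [22] must therefore mean more than a small number of links.

**Example 2 (an unknown neighbourhood pattern).** Let the locations form a periodic lattice, and let $B_{ij}=\vartheta(s_i-s_j)$, where $\vartheta$ is nonzero at no more than $k$ unknown lags. Then $\mathcal K\le k\log(9n)$, and

$$E\|\hat\vartheta-\vartheta\|^2\le Cn^{-1}\log n.$$

Here one cross-section reveals who the neighbours are and how much each matters.

**Example 3 (interaction varying over location).** Let $B=\operatorname{diag}\{\alpha(s_i)\}W$, where $\|W\|_{\rm rc}\le1$ and the rows of $W$ have Euclidean norms bounded away from zero. Let $\alpha(\cdot)$ range over the functions bounded by $b$ in a Hölder ball of order $\gamma$ on $[0,1]^2$. The standard entropy bound for this ball gives $\log N(\mathcal B,t)\le C(\sqrt n/t)^{2/\gamma}$, so $\mathcal K\le Cn^{1/(\gamma+1)}$. Hence

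$$n^{-1}\sum_iE\{\hat\alpha(s_i)-\alpha(s_i)\}^2\le Cn^{-\gamma/(\gamma+1)},$$

with $C$ depending also on the ball and the row norms. This is the usual bivariate rate, whatever the smoothness of $\boldsymbol\beta(\cdot)$. If the constant functions are included as a second class, the same estimator attains $C/n$ when $\alpha(\cdot)$ is constant.

**Example 4 (short panels).** Stack $T$ cross-sections of $n_0$ units, with independent errors and a common matrix having at most $k$ links in each row and column. Then $\mathcal K\le kn_0\log(9n_0)$, so the mean squared error per row is at most $CT^{-1}\log n_0$. The effects $u_{it}$ may change freely over both units and time.

## Appendix: Conditions and theoretical proofs

### Conditions

1. The $\varepsilon_i$ are i.i.d. with mean zero and $E\exp(\varepsilon_1^2/K^2)\le2$, and $M(z_0)=0$ for some complex $z_0$ with $|z_0|\le K$.
2. $\|\mathbf m\|_\infty\le K$.
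3. The known matrix $S$ satisfies $\|S\|_{\rm rc}\le K$, $\max_{i,l}|S_{il}|\le\tau$ and $\|\mathbf m-S\mathbf m\|_\infty\le\tau$, where $\tau\le1$.
4. $B\in\mathcal B$. Every $B'\in\mathcal B$ has zero diagonal, absolute row sums at most $b$, $\|B'\|_{\rm rc}\le K$ and $\|(I-B')^{-1}\|_{\rm rc}\le K$. Moreover, $[B'-B'']\le K\|B'-B''\|$ for all $B',B''\in\mathcal B$.
5. $B=\alpha W$ with $|\alpha|\le b$. The known matrix $W$ has zero diagonal, absolute row sums at most one, $\|W\|_{\rm rc}\le K$ and $\|W\|^2\ge n/K$. Moreover, $\|(I-aW)^{-1}\|_{\rm rc}\le K$ for $|a|\le b$.

**Remark 1.** By Section 2, every centred, nondegenerate, non-normal sub-Gaussian law satisfies condition (1) for some $K$. The estimators in Theorems 1 and 4 use $b$ and $K$, but neither the law nor $z_0$. Heavy-tailed and heteroscedastic errors are not covered. Some constants come from compactness, and we give no numerical value for $\tau_0$.

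**Remark 2.** Let the $X_i$ be bounded. Partition the locations into cells of at least $N$ points, such that the smallest eigenvalue of the cell average of $X_iX_i^{\mathrm T}$ is bounded away from zero. Let $S$ be the hat matrix of least squares within cells. In a cell of size $N'$, its entries are $O(1/N')$, and it reproduces $X_i^{\mathrm T}\boldsymbol\beta$ for constant $\boldsymbol\beta$. So condition (3) holds with

$$\tau=O\big(N^{-1}+\text{largest oscillation of }\boldsymbol\beta(\cdot)\text{ in a cell}+\max_i|u_i|\big).$$

**Remark 3.** The bounds on row and column sums are of the kind used in [14, 22]. If rows and columns have at most $k$ nonzero entries, the last part of condition (4) holds with constant $\sqrt{8k}$. Condition (5) gives $[W]\le2K^{3/2}\|W\|$. It therefore implies condition (4) for $\{aW:|a|\le b\}$ once $K$ is enlarged, and we suppose this done. Weights spread evenly over a diverging number of neighbours are excluded. This includes those in the numerical work of [22]. For the slower rates that can occur there, see [10, 14, 22].

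We will use two elementary facts. First, $\|H\|_{\rm rc}$ is submultiplicative and bounds the operator norm of the matrix $(|H_{ij}|)$. Applying this to the vectors of absolute row and column sums gives

$$[H_1HH_2]\le C\|H_1\|_{\rm rc}\|H_2\|_{\rm rc}[H],\qquad\sum_ir_i(H)^2\le(1+K)^2[H]^2.\tag{A.1}$$

Second, an affine function of $\boldsymbol\varepsilon$ has sub-Gaussian norm at most a constant times the sum of its absolute mean and the Euclidean norm of its coefficients. In particular, all residuals below have uniformly bounded exponential moments of each fixed order.

**Lemma 1.** *Let $B_0\ne B_1$ belong to $\mathcal B$, and let $d=\|B_1-B_0\|$.*

*(i) The $j$th column $x$ of $(I-B_1)^{-1}$ has $x_j\ge1/2$ and $|x_i|\le bx_j$ for $i\ne j$. Also $1+\Delta_{jj}\ge(1-b^2)/2$.*

*(ii) $[\Delta]\le Cd$ and $\|\Delta^\circ\|\ge cd$.*

*(iii) For a suitable $c_0$, we have $\sum_{\mathcal E}\Delta_{ij}^2\ge cd^2$, each index occurs in at most $C$ pairs of $\mathcal E$, and $\sum_{\mathcal E}r_{ij}(H)^2\le C[H]^2$ for every $H$.*

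*Proof.* For $i\ne j$, $|x_i|=|(B_1x)_i|\le b\|x\|_\infty$. Hence $\|x\|_\infty=|x_j|$ and $|x_j-1|=|(B_1x)_j|\le b^2|x_j|$, which forces $x_j\ge1/2$. Also $1+\Delta_{jj}=\{(I-B_0)x\}_j\ge(1-b^2)x_j$. This proves (i).

The first bound in (ii) follows from (A.1) and condition (4). The identity $\Delta(I-B_1)=B_1-B_0$ gives $\|\Delta\|\ge d/(1+K)$. Its diagonal gives $\Delta_{jj}=\sum_{l\ne j}\Delta_{jl}(B_1)_{lj}$, and so $\|\Delta\|^2\le(1+K^2)\|\Delta^\circ\|^2$.

The pairs outside $\mathcal E$ contribute at most

$$c_0\sum_{i,j}|\Delta_{ij}|r_{ij}(\Delta)=c_0\sum_j\rho_j(\Delta)r_j(\Delta)\le Cc_0d^2$$

to $\|\Delta^\circ\|^2$. Fix $c_0$ so small that this is at most half of the total. The pairs of $\mathcal E$ that contain $j$ have entries exceeding $c_0\rho_j(\Delta)$ in absolute value, so there are at most $1/c_0$ of them. The last assertion now follows from (A.1). $\square$

**Lemma 2.** *Under condition (1), $\max_{K\le r\le2K}\min_{|z|=r}|M(z)|\ge c$. For each $\eta\in(0,1)$, there is $\gamma_\eta>0$, depending only on $(K,\eta)$, such that*

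$$\max_{0\le w\le1}\Big|M\Big(\frac{z-\theta w}\lambda\Big)M(w)\Big|\ge\gamma_\eta\qquad\text{whenever }|z|\le K\text{ and }\lambda,|\theta|\in[\eta,1/\eta].$$

*Proof.* We have $M(0)=1$ and $|M(z)|\le2\exp(K^2|z|^2/4)$. By Montel's theorem, the entire functions with these two properties form a compact family. Both quantities are continuous in $(M,z,\lambda,\theta)$. They are positive because the zeros of $M$ are isolated. $\square$

**Lemma 3.** *For $k$ in a finite set, let $\mathbf V_k=\mu_k+\sum_lx_{kl}\varepsilon_l$ with $\mu_k,x_{kl}\in\mathbb R^3$, and put $p_{kl}=\|x_{kl}\|_1$. Suppose that $\|\mu_k\|_1$, $\sum_lp_{kl}$ and $\sum_kp_{kl}$ are at most $R$. Let $0<|a_k|\le1$, $A=\sum_ka_k^2$ and*

$$\Psi(v)=\sum_ka_k\exp(v^{\mathrm T}\mathbf V_k),\qquad v\in\mathbb C^3.$$

*Define $\bar\Psi$ in the same way, with the coordinates of $\mathbf V_k$ truncated at $\pm t_k$, where $t_k=L\{1+\log(1/|a_k|)\}^{1/2}$. Let $\|\cdot\|_R$ be the supremum over $\|v\|_\infty\le R$. Under condition (1):*

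*(i) $E\|\Psi-E\Psi\|_R^2\le CA$, where $C=C(K,R)$.*

*(ii) For $\zeta>0$ and $L\ge L_0(K,R,\zeta)$, $P(\|\bar\Psi-E\Psi\|_R>\zeta A)\le4e^{-cA}$, where $c=c(K,R,\zeta,L)$.*

*Proof.* Constants in this proof may depend on $R$ and $L$. Fix $v$ on the torus $|v_1|=|v_2|=|v_3|=2R$, and let $Z$ be plus or minus the real or imaginary part of $\bar\Psi(v)$. Let $Z^{(l)}$ be its value when $\varepsilon_l$ is replaced by an independent copy $\varepsilon_l'$, and put $\mathcal V=\sum_lE\{(Z-Z^{(l)})^2\mid\boldsymbol\varepsilon\}$. The Efron–Stein inequality and its exponential form ([4], Theorem 2, with $\theta=1/(2t)$) give

$$\operatorname{var}Z\le E\mathcal V,\qquad\log Ee^{t(Z-EZ)}\le\log Ee^{2t^2\mathcal V}\quad(t>0).\tag{A.2}$$

Put $\xi_l=1+|\varepsilon_l|$, $\chi_k=\sum_lp_{kl}\xi_l$ and $\varphi_k(x)=\min(e^{4Rx},1/|a_k|)$. Since $e^{6Rt_k}\le C|a_k|^{-1/2}$, the mean value inequality gives

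$$|Z-Z^{(l)}|\le C|\varepsilon_l-\varepsilon_l'|e^{C|\varepsilon_l'|}\sum_k|a_k|p_{kl}\varphi_k(\chi_k)^{1/2}.$$

By the Cauchy–Schwarz inequality, $\mathcal V\le C\sum_{k,l}a_k^2p_{kl}\xi_l^2\varphi_k(\chi_k)$.

Fix $k$. The indices with $\xi_l<\chi_k/(2R)$ contribute at most $\chi_k^2/(4R)$ to $\sum_lp_{kl}\xi_l^2$. This is at most a quarter of that sum, since $\chi_k^2\le R\sum_lp_{kl}\xi_l^2$. For the other indices, $\varphi_k(\chi_k)\le\varphi_k(2R\xi_l)$. Therefore

$$\mathcal V\le\sum_lQ_l,\qquad Q_l=C\xi_l^2\sum_ka_k^2p_{kl}\varphi_k(2R\xi_l).$$

The $Q_l$ are independent, and satisfy both $Q_l\le C\xi_l^2$ and $Q_l\le Ce^{C\xi_l}\sum_ka_k^2p_{kl}$. For $0\le s\le c$, condition (1) then gives

$$Ee^{sQ_l}\le1+sE(Q_le^{sQ_l})\le1+Cs\sum_ka_k^2p_{kl}.$$

By (A.2), $\log Ee^{t(Z-EZ)}\le Ct^2A$ for $0<t\le c$.

By Cauchy's formula, the norm $\|\cdot\|_R$ of an entire function is at most eight times its mean modulus on the torus. Jensen's inequality thus yields

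$$E\exp(t\|\bar\Psi-E\bar\Psi\|_R)\le4e^{Ct^2A},\qquad0<t\le c.$$

Markov's inequality with a small $t$ gives $P(\|\bar\Psi-E\bar\Psi\|_R>\zeta A/2)\le4e^{-cA}$. The sub-Gaussian tails of $\mathbf V_k$ give, with constants free of $L$,

$$\|E\bar\Psi-E\Psi\|_R\le C\sum_k|a_k|e^{-ct_k^2}=Ce^{-cL^2}\sum_k|a_k|^{1+cL^2}.$$

This is at most $\zeta A/2$ for large $L$, which proves (ii).

Without truncation, the bound on $\mathcal V$ holds with $\varphi_k(x)=e^{4Rx}$. So $E\mathcal V\le CA$, and (i) follows from (A.2) and Cauchy's formula. $\square$

By Cauchy's estimates, the bounds of Lemma 3 pass to derivatives in $v$ on smaller polydiscs. Unused coordinates of $\mathbf V_k$ are set to zero.

**Lemma 4.** *Assume conditions (1)–(4), and form the residuals (2.2) with $B_0\in\mathcal B$. Let $D=(I-B_0)(I-B)^{-1}-I$. For $i\ne j$, write $r=r_{ij}(D)$, which is at most $C$.*

*(i) The coefficients $\lambda_j$ and $\theta_{ij}$ of $\varepsilon_j$ in $V_j$ and $V_{ij}$ satisfy $|\lambda_j-1-D_{jj}|+|\theta_{ij}-D_{ij}|\le2\tau r$.*

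*(ii) The $L^2$ norms of $V_j-\varepsilon_j$ and $V_{ij}-\varepsilon_i$ are at most $C(\sqrt\tau+r)$.*

*(iii) There are entire functions $g_j,h_{ij}$ such that, uniformly on $|z|\le2K$, $|g_j-1|+|h_{ij}|\le C(\sqrt\tau+r)$ and*

$$Ee^{zV_j}=Mg_j+O(r),\qquad E(V_{ij}e^{zV_j})=D_{ij}M'+Mh_{ij}+O\{r(\sqrt\tau+r)\}.$$

*Proof.* We have $U=(I+D)(\mathbf m+\boldsymbol\varepsilon)$. For every $i$, including $i=j$, the coefficient of $\varepsilon_j$ in $V_{ij}$ is $(I+D)_{ij}-\sum_{l\ne j}S_{il}D_{lj}$. This gives (i).

With $\tilde U=D(\mathbf m+\boldsymbol\varepsilon)$,

$$V_{ij}-\varepsilon_i=\Big(m_i-\sum_{l\ne j}S_{il}m_l\Big)-\sum_{l\ne j}S_{il}\varepsilon_l+\Big(\tilde U_i-\sum_{l\ne j}S_{il}\tilde U_l\Big).$$

The three terms have $L^2$ norms at most $(1+K)\tau$, $C\sqrt\tau$ and $Cr_i(D)$. This gives (ii).

Put $Z=V_j-\lambda_j\varepsilon_j$ and $Z'=V_{ij}-\theta_{ij}\varepsilon_j$. The pair $(Z,Z')$ is independent of $\varepsilon_j$. Integrating out $\varepsilon_j$ shows that $Z$ and $Z'-\varepsilon_i$ obey the bound in (ii). So $g_j(z)=Ee^{zZ}$ and

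$$h_{ij}(z)=E(Z'e^{zZ})=E(Z'-\varepsilon_i)+E\{Z'(e^{zZ}-1)\}$$

satisfy the stated bound. By independence,

$$Ee^{zV_j}=M(\lambda_jz)g_j(z),\qquad E(V_{ij}e^{zV_j})=\theta_{ij}M'(\lambda_jz)g_j(z)+M(\lambda_jz)h_{ij}(z).$$

Part (iii) follows from (i) and $|\lambda_j-1|+|\theta_{ij}|\le Cr$. $\square$

In part (iii), the heterogeneity enters the leading terms only through multiples of $M$. The contour integral removes such terms.

**Lemma 5.** *There are tuning constants and numbers $\kappa,\tau_0>0$, depending only on $(b,K)$, with the following property. Assume conditions (1)–(4) with $\tau\le\tau_0$, let $B_0,B_1\in\mathcal B$, and let $d=\|B_1-B_0\|>0$. If $\|B-B_k\|\le\kappa d$ for $k=0$ or $1$, the rule of Section 3.1 selects $B_k$ with probability at least $1-8e^{-cd^2}$.*

*Proof.* We have

$$D=k\Delta+\Xi,\qquad\Xi=(I-B_0)(I-B_k)^{-1}(B-B_k)(I-B)^{-1}.$$

By (A.1), condition (4) and Lemma 1(iii),

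$$\sum_{\mathcal E}r_{ij}(\Xi)^2\le C\kappa^2d^2.\tag{A.3}$$

The coefficients of $V_{ij}$ are dominated by row $i$ of $(I+|S|)(I+|D|)$, where absolute values are entrywise. Each index occurs in boundedly many pairs of $\mathcal E$. Hence Lemma 3 applies to $(V_j,V_{ij})$, $(i,j)\in J$, with a large $R=R(b,K)$. The constants in the $O$ terms below do not depend on $\eta,\eta',\kappa,\tau$ or $L$.

*Small differences.* Take $\kappa\le\eta$ and $\tau_0\le\eta^2$. We have $A=\sum_J\Delta_{ij}^2\ge cd^2$ and $q=A/\Omega\le\eta$. Write $\operatorname{av}$ for the average over $J$ with weights $|\Delta_{ij}|/\Omega$.

On $J$, $r_{ij}(\Delta)\le C|\Delta_{ij}|\le C\eta$. By (A.3) and the Cauchy–Schwarz inequality, $\operatorname{av}r_{ij}(\Xi)\le C\kappa dA^{1/2}/\Omega\le C\eta q$. Since $r_{ij}(D)\le\min\{C,\ r_{ij}(\Delta)+r_{ij}(\Xi)\}$, it follows that

$$\operatorname{av}r_{ij}(D)\le Cq,\qquad\operatorname{av}\big[r_{ij}(D)\{\sqrt\tau+r_{ij}(D)\}\big]\le C\eta q,\qquad\frac1\Omega\sum_J\Delta_{ij}D_{ij}=kq+O(\eta q).$$

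Let $g=\operatorname{av}g_j$ and $h=\operatorname{av}\{\operatorname{sgn}(\Delta_{ij})h_{ij}\}$. On $|z|\le2K$, $g=1+O(\eta)$ and $h=O(\eta)$.

Apply Lemma 3(ii) with $\zeta=\eta$, once with weights $|\Delta_{ij}|$, and once with weights $\Delta_{ij}$ followed by differentiation in $v_2$ at zero. Together with Lemma 4(iii), this shows that, with probability at least $1-8e^{-cd^2}$,

$$\hat M=Mg+O(q),\qquad\hat H=kqM'+Mh+O(\eta q)$$

uniformly on $|z|\le2K$. For small $\eta$, $h/g$ is analytic on this disc, and

$$\hat M=M+O(\eta),\qquad\hat H-(h/g)\hat M=kqM'+O(\eta q).$$

By Lemma 2, for small $\eta$ both $|\hat M|$ and $|M|$ are bounded below on $\hat\Gamma$ by a constant free of $\eta$. In particular, $z_0$ lies inside $\hat\Gamma$. Since $\oint h/g\,dz=0$,

$$T=\frac{kq}{2\pi\mathrm i}\oint_{\hat\Gamma}\frac{M'}M\,dz+O(\eta q)=kqN_{\hat\Gamma}+O(\eta q),\qquad N_{\hat\Gamma}\ge1.$$

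Fix $\eta$ so small that the remainder is less than $q/2$ in modulus. Then (3.1) decides correctly. We also require $\eta\le(1-b^2)/2$ and $1/\eta\ge1+2K^2$.

*Large differences.* The entries of $\Delta$ are bounded by $2K^2$. So at least $cd^2$ pairs of $\mathcal E$ have $|\Delta_{ij}|>\eta$, and $|J|\ge c\eta'^2d^2$ for $\eta'\le1$. By (A.3), the unweighted mean of $r_{ij}(\Xi)$ over $J$ is at most $C\kappa/\eta'$. By Lemma 1(i), $\lambda,|\theta|\in[\eta,1/\eta]$, and the arguments of $\hat\Phi$ in (3.2) are bounded by $C$. Let $\Phi$ be the expectation of the untruncated version of $\hat\Phi$.

If $k=0$, Lemma 4(ii) gives

$$\Phi(v_1,v_2)=M(v_1)M(v_2)+O(\sqrt\tau+\kappa/\eta').$$

If $k=1$, we use the fact that each summand of $\Phi$ is $M(\lambda_jv_1+\theta_{ij}v_2)$ times a bounded factor. By Lemma 4(i) and $M(z_0)=0$,

$$\max_{0\le w\le1}\Big|\Phi\Big(\frac{z_0-\theta w}\lambda,w\Big)\Big|=O(\eta'+\tau+\kappa/\eta').$$

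Take $\gamma_\eta$ from Lemma 2. Choose $\eta'$, and then $\kappa$ and $\tau_0$, so that both $O$ terms are at most $\gamma_\eta/8$. By Lemma 3(ii) with unit weights, $\|\hat\Phi-\Phi\|_R\le\gamma_\eta/8$ with probability at least $1-4e^{-cd^2}$. The left side of (3.2) is then at least $3\gamma_\eta/4$ if $k=0$, and at most $\gamma_\eta/4$ if $k=1$. Finally, fix $L$ large enough for all three uses of Lemma 3. $\square$

**Proof of Theorem 1.** Contracting a star-shaped class towards its centre shows that $N(\mathcal B_\nu,t)$ is nonincreasing in $t$. Hence $\log N(\mathcal B_\nu,t)\le t_\nu^2$ for $t\ge t_\nu$. A subset of $\mathcal B_\nu$ of diameter at most $4t$ is covered by $N(\mathcal B_\nu,t)$ sets of diameter at most $2t$, as is seen by taking a maximal $t$-separated subset. By induction, any ball of radius $2^kt_\nu$ contains at most $e^{kt_\nu^2}$ points of $\mathcal N_\nu$.

Let $\nu$ attain the minimum in $\mathcal R$, and let $B_*$ be a point of $\mathcal N_\nu$ nearest to $B$. Let $x_0^2$ be the larger of its penalty and $\|B-B_*\|^2/\kappa^2$. Then $x_0^2\le C\mathcal R$.

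Fix $x\ge x_0$, and suppose that a candidate at distance $d>x$ from $B_*$ beats $B_*$. Its penalty is at most $d^2$, since otherwise it would have the larger penalty and lose. So the rule of Section 3.1 was used, and by Lemma 5 this event has probability at most $8e^{-cd^2}$. Split the exponent into three equal parts, and sum over the shells $2^{k-1}t_\mu<d\le2^kt_\mu$ in each $\mathcal N_\mu$. The score of $B_*$ exceeds $x$ with probability at most

$$8e^{-cx^2/3}\sum_\mu e^{-cL_1^2\Lambda_\mu/3}\sum_{k:\,2^k\ge L_1}\exp\{(k-c4^{k-1}/3)t_\mu^2\}.$$

As $t_\mu\ge1$, this is at most $8e^{-cx^2/3}$ for a large constant $L_1$.

If $\hat B$ and $B_*$ are different candidates, one beats the other. Their distance is then at most the larger of their scores, which is the score of $B_*$. The triangle inequality completes the proof. $\square$

**Proof of Theorem 2.** Write $\mathcal K=\mathcal K(\mathcal B)$. If $\mathcal K\ge\log2$, part (i) follows from Theorem 1 with one class. Two members of $\mathcal B$ at distance $d$ give $\mathcal K\ge\min(d^2,\log2)$, by contraction. So if $\mathcal K<\log2$, any fixed member of $\mathcal B$ has loss at most $\mathcal K$.

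For (ii), let $\psi=\log f$ and $I+D=(I-B')(I-B)^{-1}$. The Kullback–Leibler divergence between the laws of $Y$ under $B$ and $B'$ is

$$-\log|\det(I+D)|+\sum_iE\big[\psi(\varepsilon_i)-\psi\big(\varepsilon_i+\{D(\mathbf m+\boldsymbol\varepsilon)\}_i\big)\big].$$

We have $E\psi'(\varepsilon_1)=0$ and $E\varepsilon_1\psi'(\varepsilon_1)=-1$. By Taylor's formula, the divergence is at most

$$\operatorname{tr}D-\log|\det(I+D)|+C[D]^2.$$

Every eigenvalue $\mu$ of $D$ satisfies $|1+\mu|\ge c$, and so $\operatorname{Re}\mu-\log|1+\mu|\le C|\mu|^2$. Since $\sum|\mu|^2\le\|D\|^2$, the divergence is at most $C\|B-B'\|^2$.

Suppose that $\mathcal K>0$. Choose $t$ with $t^2\ge\mathcal K/2$ and $\log N\ge t^2$, where $N=N(\mathcal B,t)\ge2$. Contract the corresponding $N$ matrices by a small constant factor. Their distances remain at least $ct$, and their divergences become at most $(\log N)/10$. Any rule for choosing among them errs with probability at least $1/4$ under one of them. For $N\ge3$ this follows from Fano's bound $1-1/10-\log2/\log N$, and for $N=2$ from Pinsker's inequality [23]. So the maximal risk is at least $(ct/2)^2/4$. $\square$

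**Proof of Theorem 3.** The class $\{aW\}$ has $\mathcal K\le\log9$. The first assertion follows from Theorem 1 and $\|W\|^2\ge n/K$. Lemma 1(ii) with $B_1=\alpha W$ gives $\|G^\circ(\alpha)\|\ge c\|W\|$, so $\pi_1>0$. In the rest of this proof, constants may depend on the error law and on $\Gamma$.

The estimator $\hat\alpha$ lies on a deterministic grid with spacing at least $2n^{-1/2}$. Only boundedly many grid points lie within a given multiple of $n^{-1/2}$ of $\alpha$. It therefore suffices to expand (2.3) at a deterministic $a=\alpha+O(n^{-1/2})$, with a leading term free of $a$.

Now $D=(\alpha-a)G(\alpha)$, so $r_{ij}(D)=O(n^{-1/2})$ uniformly. By Lemma 4(iii), uniformly on $|z|\le2K$,

$$E\hat M_a=Mg+O(n^{-1/2}),\qquad E\hat H_a=(\alpha-a)\pi_1M'+Mh+o(n^{-1/2}),$$

with entire functions $g=1+o(1)$ and $h=o(1)$. Put $V_j^*=\sum_{i\ne j}G_{ij}(a)V_{ij}$. Lemma 3(i) for $(V_j,V_j^*)$ shows that $\hat M_a$ and $\hat H_a$ are uniformly within $O_P(n^{-1/2})$ of their means. Thus

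$$\hat H_a-(h/g)\hat M_a=(\alpha-a)\pi_1M'+\hat H_a-E\hat H_a+o_P(n^{-1/2}).$$

By Rouché's theorem, $\oint_\Gamma\hat M_a'/\hat M_a\,dz=2\pi\mathrm iN_\Gamma$ with probability tending to one. Consequently,

$$\tilde\alpha-\alpha=\frac{Q(a)-EQ(a)}{n\pi_1}+o_P(n^{-1/2}),\qquad Q(a)=\sum_jV_j^*\phi(V_j).$$

Let a dot denote differentiation in $a$. Then $\dot Q=\sum_j\{\dot V_j^*\phi(V_j)+V_j^*\dot V_j\phi'(V_j)\}$. Lemma 3(i), for $(V_j,\dot V_j^*)$ and $(V_j,V_j^*,\dot V_j)$, gives $\operatorname{var}\dot Q\le Cn$ uniformly in $a$. Hence $\operatorname{var}\{Q(a)-Q(\alpha)\}=O(1)$, and we may replace $a$ by $\alpha$.

Write $G=G(\alpha)$ and

$$Q_0=\sum_{i\ne j}G_{ij}\varepsilon_i\phi(\varepsilon_j),\qquad R_j=V_j^*\phi(V_j)-\sum_{i:\,i\ne j}G_{ij}\varepsilon_i\phi(\varepsilon_j).$$

Let $E_l$ integrate out $\varepsilon_l$. By (2.1), $E_jR_j=0$. So $EQ(\alpha)=0$ and, for $l\ne j$,

$$E(R_jR_l)=E\{(R_j-E_lR_j)(R_l-E_jR_l)\}.$$

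The affine functions $V_j-\varepsilon_j$ and $V_{ij}-\varepsilon_i$ have sub-Gaussian norms $O(\sqrt\tau)$, so $ER_j^2\le C\tau$. For $l\ne j$,

$$\frac{\partial R_j}{\partial\varepsilon_l}=G_{lj}\{\phi(V_j)-\phi(\varepsilon_j)\}-\sum_{i:\,i\ne j}G_{ij}S_{il}\phi(V_j)-S_{jl}V_j^*\phi'(V_j).$$

Therefore the $L^2$ norm of $R_j-E_lR_j$ is at most $C(\sqrt\tau|G_{lj}|+\sum_i|G_{ij}S_{il}|+|S_{jl}|)$. The squares of these bounds sum over $l$ to $O(\tau)$. It follows that $E\{Q(\alpha)-Q_0\}^2\le Cn\tau=o(n)$.

By (2.1), $EQ_0=0$ and $n^{-1}\operatorname{var}Q_0\to\pi_1\sigma^2E\phi^2(\varepsilon_1)+\pi_2$. A joint cumulant of summands of $Q_0$ vanishes unless their index pairs form a connected graph. All moments are finite and $\|G\|_{\rm rc}\le C$, so each cumulant of $Q_0$ is $O(n)$. The cumulants of $n^{-1/2}Q_0$ of order three or more thus tend to zero, and the limit law follows. $\square$

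**Proof of Theorem 4.** The integer $\ell\ge2$ is chosen at the end. Only constants with subscript $\ell$ depend on it. Put $\omega=n^{-1/(6\ell+4)}$ and $\delta=\omega^{1/\ell}$.

*Step 1: separation.* Let $\lambda_j(a)$ be the $j$th diagonal entry of $(I-aW)^{-1}$. Let $F(a)$ be this inverse with its $j$th column divided by $\lambda_j(a)$ for each $j$, and let $F_j(a)$ be the resulting column. By Lemma 1(i), $1/2\le\lambda_j(a)\le K$ and $\|F_j(a)\|_\infty\le1$. By condition (5),

$$|\lambda_j(a)-\lambda_j(a')|+\|F(a)-F(a')\|_{\rm rc}\le C|a-a'|.\tag{A.4}$$

Let $W_-$ be $W$ without row and column $j$, and let $w_j$ be column $j$ of $W$ without its diagonal entry. Off coordinate $j$, $F_j(a)$ equals $a(I-aW_-)^{-1}w_j$. So $F_j(a)-F_j(a')$ equals $(a-a')(I-aW_-)^{-1}(I-a'W_-)^{-1}w_j$ there, and

$$\|F_j(a)-F_j(a')\|_\infty\ge|a-a'|\,\|w_j\|_\infty/4.\tag{A.5}$$

Since $n/K\le\|W\|^2\le K\sum_j\|w_j\|_\infty$, at least $n/(2K^2)$ indices have $\|w_j\|_\infty\ge1/(2K^2)$. We use only these $j$.

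*Step 2: the statistics.* Take a grid of mesh $\omega$ in $[-b,b]$. Consider a tuple of grid points $a_1,\dots,a_\ell$ at mutual distances at least $\delta$. For each $j$ and each pair of these points, pick a coordinate that attains the norm in (A.5). By (A.4) and (A.5), a given coordinate is picked for at most $C_\ell$ indices $j$.

There is a vector $t_j$, supported on the coordinates picked for $j$ and with $\|t_j\|_1\le1$, such that $\theta_j(a)=t_j^{\mathrm T}F_j(a)$ satisfies

$$|\theta_j(a_p)-\theta_j(a_{p'})|\ge c_\ell\delta,\qquad p\ne p'.$$

Indeed, independent uniform entries on $[-\ell^{-2},\ell^{-2}]$ achieve this with positive probability if $c_\ell$ is small.

By the pigeonhole principle, there is a set $J$ of at least $c_\ell n\omega^{2\ell}$ indices on which all the numbers $\lambda_j(a_p)$ and $\theta_j(a_p)$ are within $\omega$ of their values $\lambda^{(p)}$ and $\theta^{(p)}$ at one member of $J$. Put

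$$\hat\Phi(v_1,v_2)=\frac1{|J|}\sum_{j\in J}\exp(v_1y_j+v_2t_j^{\mathrm T}Y),\qquad\Phi=E\hat\Phi,\qquad R=2K+1.$$

There are at most $C_\ell\omega^{-\ell}$ tuples. By Lemma 3(i) and Markov's inequality, $\|\hat\Phi-\Phi\|_R\le\omega$ for all of them, except with probability $C_\ell/(n\omega^{3\ell+2})=C_\ell n^{-1/2}$. We work on this event.

*Step 3: elimination.* For every tuple, discard the grid point $a_p$ if

$$\min_{|\zeta|\le2K}\ \max_{0\le w\le1}|\hat\Phi(\zeta-\theta^{(p)}w,w)|>C_1\omega.$$

The coefficient of $\varepsilon_j$ in the $j$th exponent of $\hat\Phi$ is $\lambda_j(\alpha)\{v_1+\theta_j(\alpha)v_2\}$. If $|a_p-\alpha|\le\omega$, then at $(v_1,v_2)=(z_0/\lambda^{(p)}-\theta^{(p)}w,w)$ it equals $z_0+O(\omega)$, so $\Phi=O(\omega)$ there. For a large constant $C_1$, the grid point nearest to $\alpha$ is thus never discarded.

We claim that every tuple loses a member. If not, there are $\zeta_1,\dots,\zeta_\ell$ with $|\Phi(\zeta_p-\theta^{(p)}w,w)|\le(C_1+1)\omega$ for all $p$ and all $w\in[0,1]$. Choose $w$ so that the points $x_p=\zeta_p-\theta^{(p)}w$ are at mutual distances at least $c_\ell'\delta$. This is possible because, for small $c_\ell'$, each pair excludes an interval of length at most $\ell^{-2}$. Note that $|x_p|\le R$.

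The entire function $f(x)=\Phi(x,w)$ satisfies $|f|\le C$ on $|x|\le3R$, and $f(0)\ge c$ by Jensen's inequality. These constants are free of $\ell$, because $\|t_j\|_1\le1$. Lagrange interpolation with Hermite's remainder gives

$$f(0)=\sum_pf(x_p)\prod_{p'\ne p}\frac{x_{p'}}{x_{p'}-x_p}+\frac1{2\pi\mathrm i}\oint_{|x|=3R}\frac{f(x)}x\prod_p\frac{-x_p}{x-x_p}\,dx.$$

Hence

$$c\le C_\ell\,\omega\,\delta^{1-\ell}+C2^{-\ell}=C_\ell\delta+C2^{-\ell}.$$

Fix $\ell$ with $C2^{-\ell}\le c/2$. For large $n$ this is a contradiction, and the claim follows.

A maximal $\delta$-separated set of surviving grid points therefore has fewer than $\ell$ members, and one of them is within $\delta+\omega\le2\delta$ of $\alpha$. Report this set, cut or padded to length $\ell$. The finitely many small values of $n$ are absorbed into $C$. $\square$

**Proof of Theorem 5.** (i) Let $t=\tau^2/(6\log4n)$, $\delta=bt/(4K)$ and $A_a=I-aW$. For $0\le a\le\delta$, the singular values of $A_a$ lie in $[1-t/4,1+t/4]$. So the eigenvalues of $\Sigma_a=(1+t)A_aA_a^{\mathrm T}-I$ lie in $[0,3t]$.

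Draw $\alpha$ uniformly from $[0,\delta]$, and then draw $\mathbf m$ from $N(0,\Sigma_\alpha)$. Given $\alpha$, the vector $Y=A_\alpha^{-1}(\mathbf m+\boldsymbol\varepsilon)$ has law $N(0,(1+t)I)$. Thus $Y$ is independent of $\alpha$, and

$$P\Big\{\min_p|\check\alpha_p-\alpha|\le\delta/(8\ell)\Big\}\le1/4.$$

Also $P(\|\mathbf m\|_\infty>\tau)\le2ne^{-\tau^2/(6t)}=1/2$. Conditionally on $\|\mathbf m\|_\infty\le\tau$, the displayed probability is therefore at most $1/2$. The same bound must hold for some fixed $(\alpha,\mathbf m)$ with $\|\mathbf m\|_\infty\le\tau$.

(ii) Let $\boldsymbol\varepsilon^{(1)},\dots,\boldsymbol\varepsilon^{(\ell)}$ be independent copies of $\boldsymbol\varepsilon$, and let $Y=\sum_pA_{\alpha_p}^{-1}\boldsymbol\varepsilon^{(p)}$. For each $p$,

$$A_{\alpha_p}Y=\mathbf m_p+\boldsymbol\varepsilon^{(p)},\qquad\mathbf m_p=\sum_{p'\ne p}A_{\alpha_p}A_{\alpha_{p'}}^{-1}\boldsymbol\varepsilon^{(p')}.$$

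The vector $\mathbf m_p$ is independent of $\boldsymbol\varepsilon^{(p)}$. Each matrix in the sum has absolute row sums at most $2/(1-b)$, which gives the stated bound. $\square$
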